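\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,enumitem,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fQ}{\mathfrak{Q}}

\begin{document}

\title{On a criterion for deformation of perfectoid purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete local ring of mixed characteristic $(0,p)$ whose reduction modulo $p$ is an $F$-pure Gorenstein domain. Baily, Dovgodko, Simpson and Westbrook proved that $R$ is perfectoid pure, provided that local cohomology vanishes for the absolute integral closures of certain Gorenstein domains. We give a short proof of their theorem, in which the auxiliary domain is the intersection of $R\llbracket w\rrbracket$ with a purely transcendental field. The same construction shows that the vanishing does not hold for all Gorenstein local domains of mixed characteristic.
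\end{abstract}

\maketitle

\section{Introduction}

A local ring of residue characteristic $p>0$ is \emph{perfectoid pure} if it admits a pure map to a perfectoid ring. This notion was introduced in \cite{BMPSTWW24}, and in characteristic $p$ it is the same as $F$-purity. Fedder showed that $F$-purity deforms in Gorenstein rings \cite{Fed83}. Perfectoid purity deforms in complete intersections by \cite[Theorem B]{BMPSTWW24}; see also \cite{Yos25}, and \cite{IY26} for related work on section rings. This article concerns two conjectures from \cite{BDSW25} which address the Gorenstein case.

\begin{conjecture}\label{conj:F-pure}
A complete Gorenstein local ring $R$ of mixed characteristic $(0,p)$ is perfectoid pure whenever $R/pR$ is an $F$-pure domain.
\end{conjecture}

\begin{conjecture}\label{conj:CM}
Every Gorenstein local domain $(A,\fn)$ of mixed characteristic $(0,p)$, excellent or not, satisfies $H^i_\fn(A^+)=0$ for $i<\dim A$.
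\end{conjecture}

Our purpose is to give a simpler proof of the main theorem of \cite{BDSW25}, in the sharper form established there, which treats one ring at a time.

\begin{Theoremx}[= Theorem \ref{thm:deformation}]\label{thm:A}
Let $R$ be a complete local ring of dimension $d$ and mixed characteristic $(0,p)$, with $R/pR$ an $F$-pure Gorenstein domain. Suppose that $H^d_\fn(A^+)=0$ for each local subring $(A,\fn)$ of $R\llbracket w\rrbracket$ with completion $R\llbracket w\rrbracket$. Then $R$ is perfectoid pure. In particular, Conjecture \ref{conj:F-pure} follows from Conjecture \ref{conj:CM}.
\end{Theoremx}

We keep the plan of \cite{BDSW25}, which builds on work of Loepp and Rotthaus \cite{LR01}. With $\fm$ the maximal ideal of $R$, one looks for a local ring $A$ with completion $T=R\llbracket w\rrbracket$ such that $\fm T\cap A=pA$. Most of the work in \cite{BDSW25} goes into this step. There $A$ is the union of a transfinite tower of special subrings. At each stage, lemmas from \cite{DJLPR07} are used to make every finitely generated ideal contracted from $T$, so that Heitmann's criterion \cite[Proposition 1]{Hei93} applies to the union.

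We need none of this machinery. We pick one element from each coset $t+aT$ with $a\notin\fm T$, keeping the choices algebraically independent modulo $\fm T$, and we intersect $T$ with the field they generate. The resulting ring satisfies $A/aA=T/aT$ for all $a\in A\setminus pA$. This equality shows directly that $A$ is noetherian with completion $T$. The rest of the proof follows a single local cohomology class, and uses neither tight closure nor the theory of splinters. Beyond textbook material, it relies only on the facts \ref{fact:pure} and \ref{fact:perfd} of Section \ref{sec:prelim}.

The second theorem of \cite{BDSW25}, which involves the following statement, is recovered in a few more lines.

\begin{conjecture}\label{conj:WFR}
A Gorenstein local ring $R$ of mixed characteristic $(0,p)$ is perfectoid pure whenever $R/pR$ is analytically irreducible and weakly $F$-regular.
\end{conjecture}

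\begin{Theoremx}[= Theorem \ref{thm:equivalence}]\label{thm:B}
Conjectures \ref{conj:F-pure} and \ref{conj:WFR} imply each other.
\end{Theoremx}

We turn to the status of Conjecture \ref{conj:CM}. Its analogue in characteristic $p$ is true \cite{HL07,Quy16}. Bhatt proved the vanishing for excellent domains of mixed characteristic, and asked whether his theorem extends to quotients of Cohen--Macaulay rings \cite[Theorem 1.1 and \S1.3]{Bha21}. Applying our construction to a Veronese ring shows that it does not.

\begin{Theoremx}[= Theorem \ref{thm:counterexample}]\label{thm:C}
Conjecture \ref{conj:CM} is false for every prime $p$.
\end{Theoremx}

The content of Theorem \ref{thm:A} therefore lies in its assertion about an individual ring $R$. Our proof of that assertion makes no use of Theorem \ref{thm:C}. We do not settle Conjecture \ref{conj:F-pure}.

Several of our ingredients have a history. Adjoining transcendental elements from prescribed cosets is the technique of Heitmann \cite{Hei93} and Loepp \cite{Loe97}, and intersecting a complete ring with a field is a classical source of examples. Subrings of $T$ that surject onto many quotients of $T$ occur in \cite{CL04}, among other places, where they are still shown to be noetherian by Heitmann's criterion. Our observation is that for an intersection with a field, this surjectivity makes the criterion and the tower unnecessary. Lemma \ref{lem:annihilator} is a special case of \cite[Proposition 3]{LR01}, which we prove directly. The passage from $A/pA$ to $A$ is the usual deformation argument, as in \cite{Fed83,BDSW25}.

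\subsection*{Some conventions}
Local rings are noetherian; a ring with one maximal ideal that need not be noetherian is called \emph{quasi-local}. Since we deform along $p$, a local ring of \emph{mixed characteristic $(0,p)$} is one in which $p$ is a nonzero divisor and a nonunit. The absolute integral closure $A^+$ of a domain $A$ is its integral closure in an algebraic closure of $\Frac(A)$. We write $q=p^e$.

\section{Preliminaries}\label{sec:prelim}

A map of modules is \emph{pure} if it is injective after tensoring with any module. A ring of characteristic $p$ is \emph{$F$-pure} if its Frobenius map is pure. In such a ring, $r^q\in(y_1^q,\dots,y_n^q)$ implies $r\in(y_1,\dots,y_n)$.

Let $(S,\fn)$ be a Gorenstein local ring with system of parameters $y_1,\dots,y_n$. We recall some standard properties of $E=H^n_\fn(S)$; see \cite[\S3.5]{BH98}. It is an injective hull of $S/\fn$, it is unchanged by completing $S$, and $H^n_\fn(M)=E\otimes_SM$ for every $S$-module $M$. A \v{C}ech class $[r/(y_1\cdots y_n)^t]$ vanishes exactly when $r\in(y_1^t,\dots,y_n^t)$. If $\delta$ generates the socle of $S/(y_1,\dots,y_n)$, then $[\delta/(y_1\cdots y_n)]$ generates the socle of $E$, and a linear map out of $E$ is injective as soon as it does not kill this class. In characteristic $p$, Frobenius acts by $F([r/y])=[r^p/y^p]$, compatibly with ring maps.

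We will not need the definition of a perfectoid ring, for which see \cite{BIM19}. We use the following two results.

\begin{enumerate}[label=(\roman*)]
\item\label{fact:pure} \cite[Lemma 2.1(e)]{HH95} Let $T$ be a local ring and $E$ an injective hull of its residue field. A ring map $T\to B$ is pure if and only if $E\to E\otimes_TB$ is injective.
\item\label{fact:perfd} If $(A,\fn)$ is a local domain of mixed characteristic $(0,p)$, then the $\fn$-adic completion of $A^+$ is perfectoid. Indeed, the $p$-adic completion of $A^+$ is perfectoid \cite[Example 3.8(2)]{BIM19}, and a perfectoid ring remains so after completion along finitely many elements that admit compatible $p$-power roots \cite[Proposition 2.1.11(e)]{CS24}. Generators of $\fn$ have such roots in $A^+$.
\end{enumerate}

\section{A completion lemma by intersection}\label{sec:completion}

This section constructs the auxiliary ring. Theorems \ref{thm:A} and \ref{thm:B} use only the case $p\in\fp$.

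\begin{theorem}[cf. {\cite[Theorem 4.1]{BDSW25}}]\label{thm:precompletion}
Let $(T,\fM)$ be a complete local domain of mixed characteristic $(0,p)$ in which $pT$ is prime, and let $\fp\neq\fM$ be a prime ideal. There is a local subring $(A,\fn)$ of $T$, with $\fn=\fM\cap A$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{pre:quotient} $A/aA\to T/aT$ is an isomorphism for every $a\in A\setminus\fp$;
\item\label{pre:fiber} $\fp\cap A=pA$ if $p\in\fp$, and $\fp\cap A=0$ otherwise;
\item\label{pre:completion} $\widehat A\to T$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=T/\fM$. As a set, $T$ is in bijection with $\prod_{i\geq0}\fM^i/\fM^{i+1}$, a product of nonzero finite-dimensional $k$-vector spaces. The same reasoning applies to $T/\fp$, so both rings have the uncountable cardinality $\kappa=|k|^{\aleph_0}$.

Index the pairs in $T\times(T\setminus\fp)$ as $(t_\alpha,a_\alpha)$ by the ordinals $\alpha<\kappa$. Recursively choose
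\[
z_\alpha\in t_\alpha+a_\alpha T
\]
whose image in $T/\fp$ is transcendental over the subring generated by the images of the $z_\beta$ with $\beta<\alpha$. This is possible because the image of the coset in the domain $T/\fp$ has $\kappa$ elements, while at most $\max(|\alpha|,\aleph_0)<\kappa$ elements are algebraic over that subring. Let $K$ be the subfield of $\Frac(T)$ generated by the family $z=(z_\alpha)$, and put
\[
A=K\cap T.
\]
As $K$ is a field, $aT\cap A=aA$ for all $a\in A$. In particular, $A$ is quasi-local with maximal ideal $\fn=\fM\cap A$, and the maps in \ref{pre:quotient} are injective. They are surjective because $A$ meets every coset $t+aT$ with $a\notin\fp$.

For \ref{pre:fiber}, write $a\in\fp\cap A$ as $f(z)/g(z)$, where $f$ and $g$ are polynomials over $\Z$ that are not both divisible by $p$. Then $f(z)=a\,g(z)\in\fp$. If $p\notin\fp$, algebraic independence gives $f=0$, so $a=0$. If $p\in\fp$, it gives $p\mid f$. Then $p\nmid g$, so $g(z)\notin\fp$, and in particular $g(z)\notin pT$. Since $pT$ is prime and contains $a\,g(z)$, we get $a\in pT\cap A=pA$.

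To see that $A$ is noetherian, let $I$ be a nonzero ideal. Since $\bigcap_np^nT=0$, we have $I=p^nJ$ for some $n\geq0$ and some ideal $J\not\subseteq pA$. Pick $a\in J\setminus pA$. Then $a\notin\fp$ by \ref{pre:fiber}, so $A/aA$ is noetherian by \ref{pre:quotient}. Hence $J$, and with it $I$, is finitely generated.

Finally, take $b\in\fM\setminus\fp$ and $a\in A\cap(b+b^2T)$, so that $a\in\fn\setminus\fp$. For each $n\geq 1$, the isomorphism of local rings $A/a^nA\to T/a^nT$ induces an isomorphism $A/\fn^n\to T/\fM^n$. This proves \ref{pre:completion}.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:main}

The hypothesis of $F$-purity enters through the following computation.

\begin{lemma}[cf. {\cite[Proposition 3]{LR01}}]\label{lem:annihilator}
Let $(S,\fm)$ be an $F$-pure Gorenstein local ring of dimension $d-1$, and let $\eta$ generate the socle of $H^d_{(\fm,w)}(S\llbracket w\rrbracket)$. If $c\in S\llbracket w\rrbracket$ satisfies $cF^e(\eta)=0$ for all $e\gg0$, then $c\in\fm S\llbracket w\rrbracket$.
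\end{lemma}

\begin{proof}
Choose parameters $y_1,\dots,y_{d-1}$ for $S$ and a socle generator $\delta\in S$ modulo them. We may take $\eta=[\delta/(y_1\cdots y_{d-1}w)]$. Write $c=\sum c_iw^i$. The equation $cF^e(\eta)=0$ says that $c\delta^q\in(y_1^q,\dots,y_{d-1}^q,w^q)$, so $c_i\delta^q\in(y_1^q,\dots,y_{d-1}^q)S$ for all $i<q$. By $F$-purity, $\delta^q$ is not in this ideal, so $c_i\in\fm$ for $i<q$. Now let $q$ grow.
\end{proof}

\begin{theorem}\label{thm:deformation}
Let $(R,\fm)$ be a complete local ring of dimension $d$ and mixed characteristic $(0,p)$, with $R/pR$ an $F$-pure Gorenstein domain. Suppose that $H^d_\fn(A^+)=0$ for each local subring $(A,\fn)$ of $R\llbracket w\rrbracket$ with completion $R\llbracket w\rrbracket$. Then $R$ is perfectoid pure. In particular, Conjecture \ref{conj:F-pure} follows from Conjecture \ref{conj:CM}.
\end{theorem}

\begin{proof}
Put $T=R\llbracket w\rrbracket$. Since $p$ is a nonzero divisor and $T/pT=(R/pR)\llbracket w\rrbracket$ is a Gorenstein domain, $T$ is a Gorenstein domain of dimension $d+1$. So is any local subring with completion $T$, and hence the last assertion follows from the first.

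Let $(A,\fn)$ be given by Theorem \ref{thm:precompletion} for the nonmaximal prime $\fp=\fm T$. Then $\overline A=A/pA$ is a domain with completion $T/pT$. Let $\eta$ generate the socle of $H^d_\fn(\overline A)=H^d_\fn(T/pT)$. Since $\fm T\cap A=pA$, Lemma \ref{lem:annihilator} shows that
\begin{equation}\label{eq:no-annihilator}
\text{no nonzero element of $\overline A$ kills $F^e(\eta)$ for all $e\gg0$.}
\end{equation}

We claim that $\eta$ has nonzero image in $H^d_\fn(A^+/pA^+)$. Suppose not, and choose a prime $\fQ$ of $A^+$ lying over $pA$. Then $\eta$ dies in $H^d_\fn(A^+/\fQ)$. Local cohomology commutes with direct limits, so $\eta$ dies in $H^d_\fn(C)$ for some domain $\overline A\subseteq C\subseteq A^+/\fQ$ that is finite over $\overline A$. Every $F^e(\eta)$ then dies there too. Clearing denominators in a linear retraction $\Frac(C)\to\Frac(\overline A)$ gives an $\overline A$-linear map $\varphi\colon C\to\overline A$ with $c=\varphi(1)\neq0$. Multiplication by $c$ on $\overline A$ factors through $C$, so $cF^e(\eta)=0$ for all $e$. This contradicts \eqref{eq:no-annihilator} and proves the claim.

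Multiplication by $p$ on $A$ and on $A^+$ gives a commutative diagram with exact rows
\[
\begin{tikzcd}
H^d_\fn(A)\arrow[r]\arrow[d]&H^d_\fn(\overline A)\arrow[r,"\partial"]\arrow[d]&H^{d+1}_\fn(A)\arrow[d]\\
H^d_\fn(A^+)\arrow[r]&H^d_\fn(A^+/pA^+)\arrow[r]&H^{d+1}_\fn(A^+).
\end{tikzcd}
\]
The lower left term is zero by hypothesis. By the claim, the socle element $\partial\eta$ of $E=H^{d+1}_\fn(A)$ therefore survives in $H^{d+1}_\fn(A^+)=E\otimes_AA^+$. Thus $E\to E\otimes_AA^+$ is injective.

Let $B$ be the $\fn$-adic completion of $A^+$. It is an algebra over $\widehat A=T$, and it is perfectoid by \ref{fact:perfd}. Each element of $E$ is killed by a power of $\fn$, and for all $j$ we have $T/\fn^jT=A/\fn^j$ and $B/\fn^jB=A^+/\fn^jA^+$. Hence $E\otimes_TB=E\otimes_AA^+$. As $E$ is also the injective hull of the residue field of $T$, the map $T\to B$ is pure by \ref{fact:pure}. Its composite with the split inclusion $R\to T$ is a pure map from $R$ to a perfectoid ring.
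\end{proof}

For Theorem \ref{thm:B}, recall that an element $r$ of a noetherian domain of characteristic $p$ lies in the \emph{tight closure} of $(y_1,\dots,y_n)$ if some $c\neq0$ satisfies $cr^q\in(y_1^q,\dots,y_n^q)$ for all $q\gg0$. The domain is \emph{weakly $F$-regular} if each ideal equals its tight closure. In a Gorenstein local domain it is enough to check this for one parameter ideal \cite[Theorem 1.5]{Hun96}.

\begin{theorem}\label{thm:equivalence}
Conjectures \ref{conj:F-pure} and \ref{conj:WFR} imply each other.
\end{theorem}

\begin{proof}
As in \cite{BDSW25}, we use that a local ring is perfectoid pure if and only if its completion is \cite[Lemma 4.8]{BMPSTWW24}.

Assume Conjecture \ref{conj:WFR}, let $R$ be as in Conjecture \ref{conj:F-pure}, and form $A\subseteq T$ as above. Statement \eqref{eq:no-annihilator} did not use the vanishing hypothesis. It says that the socle generator modulo a parameter ideal $J$ of $\overline A$ lies outside the tight closure of $J$. Every ideal properly containing $J$ contains this generator, so $J$ is tightly closed and $\overline A$ is weakly $F$-regular. Its completion $T/pT$ is a domain. Thus $A$ is perfectoid pure, hence so is $T$, and hence so is $R$.

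Now assume Conjecture \ref{conj:F-pure}, and let $R$ be as in Conjecture \ref{conj:WFR}. Weakly $F$-regular rings are $F$-pure \cite[Remark 1.6]{FW89}, and $F$-purity passes to the completion. So $\widehat R/p\widehat R$ is an $F$-pure domain. Thus $\widehat R$ is perfectoid pure, and so is $R$.
\end{proof}

\section{A counterexample to Conjecture \ref{conj:CM}}\label{sec:counterexample}

Nothing above depends on this section. We use Bhatt's theorem that $H^i_\fm(R^+)=0$ for $i<\dim R$ when $(R,\fm)$ is an excellent local domain of mixed characteristic \cite[Theorem 1.1]{Bha21}.

We also use the classical substitution relating Kummer and Artin--Schreier equations (see \cite{SOS89}). Let $\zeta$ be a primitive $p$th root of unity and put $\lambda=\zeta-1$. In $\Z[\zeta]$, the elements $p$ and $\lambda^{p-1}$ are associates, so $\lambda^p$ divides $p^2$. If $\varepsilon$ is an element of an integrally closed domain $D\supseteq\Z[\zeta]$, then
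\begin{equation}\label{eq:Kummer}
\varepsilon^p\in1+p^2D\quad\Longrightarrow\quad\varepsilon\in1+\lambda D.
\end{equation}
Indeed, $u=(\varepsilon-1)/\lambda$ satisfies $\prod_{m=0}^{p-1}\bigl(u-(\zeta^m-1)/\lambda\bigr)=(\varepsilon^p-1)/\lambda^p$, which is a monic equation over $D$.

\begin{theorem}\label{thm:counterexample}
Let $n\geq3$ be a multiple of $p$. There is a Gorenstein local domain $(A,\fn)$ of mixed characteristic $(0,p)$ and dimension $n+1$ such that $H^2_\fn(A^+)$ and $H^3_\fn(A^+)$ are not both zero.
\end{theorem}

\begin{proof}
Let $(R,\fm)$ be the subring of $\Z_p\llbracket x_1,\dots,x_n\rrbracket$ consisting of the series whose monomials all have degree divisible by $p$. It is a complete local domain of dimension $n+1$. The quotient $R/pR$ is the completed $p$th Veronese subring of $\F_p[x_1,\dots,x_n]$, a domain which is Gorenstein because $p\mid n$ \cite[Theorem 6.3.5]{BH98}. Apply Theorem \ref{thm:precompletion} to $R$ and the prime $\fp$ of series with zero constant term. We obtain a Gorenstein local domain $(A,\fn)$ with
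\[
\widehat A=R,\qquad \fp\cap A=0,\qquad A/p^2A=R/p^2R.
\]
Put $K=\Frac(A)$ and $L=\Frac(R)$. Fix algebraic closures $\overline K\subseteq\overline L$ with $x_1,\dots,x_n\in\overline L$, and form $A^+\subseteq R^+$ inside them.

\emph{Step 1: an automorphism of $R^+$ fixing $A^+$.}
Let $V\subseteq L$ be the valuation ring of the $(x_1,\dots,x_n)$-adic order. It is a discrete valuation ring with uniformizer $x_1^p$, and it contains $K$ because $\fp\cap A=0$. For a finite extension $K'\subseteq\overline K$ of $K$, the algebra $V\otimes_KK'$ is finite \'etale over $V$. So $x_1^p$ is a uniformizer for a discrete valuation on the compositum $LK'$, and therefore $x_1\notin LK'$. Hence some automorphism $\sigma$ of $\overline L$ over $L\overline K$ moves $x_1$. Since $x_1^p$ and the ratios $x_i/x_1$ lie in $L$, there is a primitive $p$th root of unity $\zeta$ with $\sigma(x_i)=\zeta x_i$ for all $i$. Put $\lambda=\zeta-1\in A^+$.

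The ring $R^+$ is quasi-local with residue field $\overline{\F}_p$. Each nonzero residue class contains a root of unity, which lies in $\overline K$. So $\sigma$ acts trivially on the residue field.

\emph{Step 2: a cocycle over $A^+/\lambda A^+$.}
For $1\leq i,j\leq n$, choose $a_{ij}\in A$ congruent to $x_ix_j^{p-1}$ modulo $p^2R$. Put $a_i=a_{ii}$, and choose $y_i\in A^+$ with $y_i^p=a_i$. Modulo $p^2R\cap A=p^2A$, we have
\[
a_{ij}^p\equiv a_ia_j^{p-1}\qquad\text{and}\qquad a_{ij}a_{jk}\equiv a_ja_{ik}.
\]
So the elements $\theta_{ij}=a_{ij}/(y_iy_j^{p-1})$ of $A^+[1/a_ia_j]$ satisfy $\theta_{ij}^p\equiv1$ and $\theta_{ij}\theta_{jk}\equiv\theta_{ik}$ modulo $p^2$, the latter in $A^+[1/a_ia_ja_k]$. By \eqref{eq:Kummer} we can write $\theta_{ij}=1+\lambda e_{ij}$ with $e_{ij}\in A^+[1/a_ia_j]$. Since $\lambda^2\mid p^2$, we get $e_{ij}+e_{jk}\equiv e_{ik}$ modulo $\lambda$.

The ideal $(p,a_1,\dots,a_n)$ is $\fn$-primary, so the \v{C}ech complex on $a_1,\dots,a_n$ computes the local cohomology of any module killed by $p$. Thus $(e_{ij})_{i<j}$ defines a class in $H^2_\fn(A^+/\lambda A^+)$. Suppose that $H^2_\fn(A^+)=H^3_\fn(A^+)=0$. Then $H^2_\fn(A^+/\lambda A^+)=0$, so there are $b_i\in A^+[1/a_i]$ with $e_{ij}\equiv b_i-b_j$ modulo $\lambda$ for $i<j$.

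\emph{Step 3: the contradiction.}
The element $\varepsilon_i=x_i/y_i$ of $R^+[1/a_i]$ satisfies $\varepsilon_i^p\equiv1$ modulo $p^2$. By \eqref{eq:Kummer}, $\varepsilon_i=1+\lambda u_i$ with $u_i\in R^+[1/a_i]$. From $a_{ij}x_j\equiv x_ia_j$ modulo $p^2R^+$ we get $\theta_{ij}\varepsilon_j\equiv\varepsilon_i$ modulo $p^2$, and hence $e_{ij}\equiv u_i-u_j$ modulo $\lambda$. Therefore
\[
u_i-b_i\equiv u_j-b_j\pmod{\lambda R^+[1/a_ia_j]}.
\]
Bhatt's theorem gives $H^1_\fm(R^+)=H^2_\fm(R^+)=0$, so $H^1_\fm(R^+/\lambda R^+)=0$. Hence some $v\in R^+$ satisfies $v\equiv u_1-b_1$ modulo $\lambda R^+[1/a_1]$.

Now $\sigma$ fixes $\lambda$, $y_1$ and $b_1$, and
\[
\sigma(u_1)=(\zeta\varepsilon_1-1)/\lambda=u_1+\varepsilon_1\equiv u_1+1\pmod{\lambda R^+[1/a_1]}.
\]
Thus $\sigma(v)-v-1\in\lambda R^+[1/a_1]$. This element is a unit of $R^+$, because $\sigma$ acts trivially on the residue field. So $\lambda$, and hence $p$, is a unit in $R^+[1/a_1]$. But $a_1\notin pR$, so a prime of $R^+$ lying over $pR$ contains $p$ and not $a_1$. This is a contradiction.
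\end{proof}

\end{document}
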